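\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cac}{\mathcal{C}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{Claim}{Claim}[section]
\newtheorem{Question}{Question}
\newtheorem{open}{Open Question}

\begin{document}

\title{A converse Lusternik--Schnirelmann inequality\\ for the volume spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lusternik--Schnirelmann inequality of Gromov and Guth bounds the $p$-width $\omega_p$ of a closed Riemannian manifold from below by $\Pi_p$, the supremum of the sums of the first widths of at most $p$ disjoint domains. We prove the converse inequality $\omega_p\le(2+4\lceil\log_2p\rceil)\Pi_p$, for every metric and in every dimension. We also show that the factor $\log p$ is optimal on every closed manifold of dimension at least three.

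On an orientable surface of genus $\gamma$, we replace this factor by $C\log(2+\min\{p,\gamma\})$, and the dependence on the genus is again optimal. In particular, for every metric on the sphere or the torus, packings by domains determine the whole volume spectrum up to an absolute constant.
\end{abstract}

\tableofcontents

\section{Introduction}

The volume spectrum $\omega_1\le\omega_2\le\cdots$ of a closed Riemannian manifold $M^n$ is a nonlinear analogue of the Laplace spectrum. It is obtained by applying a cohomological min-max procedure to the area of hypersurfaces. Introduced by Gromov \cite{Gr88,Gr03} and developed by Guth \cite{Guth}, it is now a basic tool in the existence theory of minimal hypersurfaces \cite{MN17,IMN,Song}. For a \emph{fixed} metric its growth is well understood: $\omega_p$ has order $p^{1/n}$ \cite{Gr03,Guth}, and it obeys a Weyl law \cite{LMN}, whose constant is known for surfaces \cite{CM}.

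The basic source of lower bounds in this theory is the Lusternik--Schnirelmann inequality \cite{Gr03,Guth,LMN}, an instance of what Gromov calls homological localisation \cite{Gr17}. It says that
\begin{equation}\label{eq:LS}
\omega_p(M)\ge\omega_1(V_1)+\cdots+\omega_1(V_p)
\end{equation}
for disjoint domains $V_1,\dots,V_p\subset M$. It detects the correct order of $\omega_p$ when $p\to\infty$ and the metric is fixed, because the manifold is then nearly Euclidean at the relevant scale. For an arbitrary metric and a given $p$, one is led to ask:

\begin{Question}\label{q:1}
Does \eqref{eq:LS} have a converse? That is, if $\omega_p(M)$ is large, must $M$ contain at most $p$ disjoint domains whose first widths have a large sum?
\end{Question}

\begin{Question}\label{q:2}
What is the largest possible ratio between $\omega_p(M)$ and the best bound given by \eqref{eq:LS}? Does it depend on the dimension or on the topology?
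\end{Question}

We have not found these questions printed in this exact form, and the existing upper bounds do not decide them. Those bounds involve the volume together with a lower Ricci bound, the conformal class or the genus \cite{GL,Sab,Lio,Wang}. They can be arbitrarily far from the truth, since a large volume does not force large widths. Conversely, in dimensions $n\ge3$ the volume alone does not bound even $\omega_1$ \cite{PS}. For general metrics one has the linear bound $\omega_p\le2p\,\omega_1$ and the sub-additive inequality of Dey \cite{Dey}, and these leave a gap of order $p$ in Question~\ref{q:1}.

The difficulty is that an efficient $p$-parameter family must be built from one-parameter information only, with no curvature bound, no covering lemma and no useful measure. In this paper we answer Questions~\ref{q:1} and~\ref{q:2}. The role of the volume will be played by an integer-valued set function, namely the number of disjoint subsets whose width exceeds a given threshold.

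To state the results, let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$. A \emph{domain} is a connected open subset with smooth, possibly empty, boundary. The widths of a domain are the relative ones, so no area is counted on its boundary (see Definition~\ref{def:width}). We define the \textbf{$p$-th packing width} by
\[
\Pi_p(M):=\sup\Big\{\sum_{i=1}^m\omega_1(V_i):\ m\le p,\ V_1,\dots,V_m\text{ are disjoint domains in }M\Big\}.
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
For every closed connected Riemannian manifold $M$ of dimension $n\ge2$, and every $p\ge1$,
\[
\Pi_p(M)\le\omega_p(M)\le 2\Pi_p(M)+4\sum_{j\ge0:\ 2^j<p}\Pi_{2^j}(M).
\]
In particular, $\omega_p(M)\le(2+4\lceil\log_2p\rceil)\,\Pi_p(M)$.
\end{theorem}

\begin{remark}
The first inequality is \eqref{eq:LS}, and the second one is new. The constants do not depend on the dimension. The families which give the upper bound are parametrized by $\mathbb{RP}^p$, and they consist of mod $2$ sums of at most $p$ members of a single one-parameter family.
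\end{remark}

On surfaces, the loss is controlled by the topology.

\begin{theorem}\label{thm:surface}
There is an absolute constant $C$ such that, for every closed connected orientable Riemannian surface $M$ of genus $\gamma$ and every $p\ge1$,
\[
\Pi_p(M)\le\omega_p(M)\le C\log\big(2+\min\{p,\gamma\}\big)\,\Pi_p(M).
\]
\end{theorem}

Neither logarithm can be removed.

\begin{theorem}\label{thm:sharp}
For each $n\ge2$ there is $c(n)>0$ with the following property. Let $p\ge1$ and let $M$ be a closed connected $n$-manifold. If $n=2$, assume that $M$ is orientable of genus at least $p^3$. Then $M$ carries a smooth metric for which
\[
\omega_p(M)\ge c(n)\log(p+1)\,\Pi_p(M).
\]
\end{theorem}

\begin{remark}
Thus, on any fixed manifold of dimension at least three, the supremum of $\omega_p/\Pi_p$ over all metrics has exact order $\log(p+1)$. On an orientable surface of genus $\gamma$, the supremum over all metrics and all $p$ has exact order $\log(\gamma+2)$.
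\end{remark}

The dyadic sum in Theorem~\ref{thm:main} removes the logarithm from estimates of power type. Hence any width--volume inequality for subdomains automatically extends to the whole spectrum.

\begin{cor}\label{cor:power}
Let $0<\alpha<1$, and let $\mu$ be a finite Borel measure on $M$ such that $\omega_1(V)\le\mu(V)^\alpha$ for all domains $V$. Then, for all $p\ge1$,
\[
\omega_p(M)\le\Big(2+\frac{4}{1-2^{\alpha-1}}\Big)\mu(M)^\alpha p^{1-\alpha}.
\]
\end{cor}

Several of our ingredients come from earlier work:
\begin{itemize}
\item Cutting a manifold into pieces of small width, and then sweeping out the pieces, goes back to Guth's bend-and-cancel construction \cite{Guth}. The versions in \cite{GL,Lio,Wang} are the closest to ours. There the cuts are chosen by means of the volume and the conformal structure.
\item Splitting recursively with respect to a packing number is the classical method for Erd\H os--P\'osa theorems in graph theory \cite{RS,CC}. Its combination with the planar grid theorem follows \cite{FST}.
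\item The examples in Theorem~\ref{thm:sharp} are thickened graphs, as in \cite{CdV,PS}. We use the hypercube, because expanders do not separate $\omega_p$ from $\Pi_p$.
\end{itemize}

The paper is arranged as follows. Section~\ref{sec:general} contains the definitions and the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:power}. Theorem~\ref{thm:surface} is proved in Section~\ref{sec:surface}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:open} lists some open problems, and the Appendix contains an elementary lemma on the hypercube.

\section{Widths and packings}\label{sec:general}

We write $|A|$ for the volume of $A$, and $\Ha$ for the $(n-1)$-dimensional Hausdorff measure. For an open set $U\subset M$, let $\Cac(U)$ be the space of measurable sets $A\subset U$ with finite relative perimeter $P(A;U)$, equipped with the distance $|A\sd B|$. We use the standard theory of such sets \cite{AFP}. In particular, $P(A;U)$ is the $\Ha$-measure of the part of the essential boundary of $A$ which lies in $U$.

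A continuous map $\Phi:X\to\Cac(U)$ is called \emph{admissible} if it has no concentration of mass, i.e.,
\[
\lim_{r\to0}\ \sup_{x\in X,\ y\in M}P\big(\Phi(x);U\cap B(y,r)\big)=0.
\]
Since $n\ge2$, constant maps are admissible. Admissibility is preserved by restriction to an open subset, by concatenation and by finite Boolean operations. A \emph{path} always means an admissible map defined on an interval. The \emph{cost} of $\Phi$ is $\sup_xP(\Phi(x);U)$.

\begin{defn}\label{def:width}
Let $X$ be a finite complex with a free cellular involution $x\mapsto-x$, and let $w\in H^1(X/{\pm};\Z_2)$ be the class of this double cover. An admissible map $\Phi:X\to\Cac(U)$ is a \emph{$p$-sweepout} of $U$ if $\Phi(-x)=U\setminus\Phi(x)$ and $w^p\ne0$. The \emph{$p$-width} $\omega_p(U)$ is the infimum of the costs of the $p$-sweepouts of $U$.
\end{defn}

For a domain this is the usual definition \cite{MN17,LMN}, lifted to the double cover $A\mapsto\partial A$ of the space of relative mod $2$ boundaries. It is convenient to have a based version of the first width.

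\begin{defn}
Let $W(U)$ be the infimum of the costs of the paths in $\Cac(U)$ from $\varnothing$ to $U$. Put
\[
Q_m:=\sup\Big\{\sum_{i=1}^{l}W(U_i):\ l\le m,\ U_1,\dots,U_l\text{ are disjoint open subsets of }M\Big\}.
\]
\end{defn}

By restriction, $W$ is monotone under inclusion. In particular $Q_m\le mW(M)<\infty$. Moreover,
\begin{equation}\label{eq:based}
\omega_1(U)\le W(U)\le2\omega_1(U).
\end{equation}
Indeed, a path from a set to its complement, followed by the complementary path, is a $1$-sweepout. Conversely, every $1$-sweepout contains a path $\Psi$ from a set to its complement, and $\Psi(t)\sd\Psi(0)$ then joins $\varnothing$ to $U$.

\subsection{Small sets and interpolation}

The next two lemmas are of a familiar type (compare \cite{CL}). We prove them because we need them for arbitrary open sets.

\begin{lemma}\label{lem:small}
For every $\epsilon>0$ there is $\delta>0$ such that, for every Borel set $Z\subset M$ with $|Z|<\delta$, there is a path $H_t$ from $\varnothing$ to $M$ with $\Ha(Z\cap\partial H_t)\le\epsilon$ for all $t$. In particular, $W(Z)\le\epsilon$ if $Z$ is open.
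\end{lemma}

\begin{proof}
Choose $r>0$ such that $2r$ is less than the injectivity radius, and such that all geodesic spheres of radius at most $2r$ have area at most $\epsilon/2$. Cover $M$ by balls $B(x_i,r)$, $1\le i\le N$, and put $\delta=\epsilon r/(2N)$. By the coarea formula there are $r_i\in(r,2r)$ with $\Ha(Z\cap\partial B(x_i,r_i))\le\epsilon/(2N)$. For $i=1,\dots,N$ in turn, let $H_t$ run through the sets
\[
B(x_1,r_1)\cup\dots\cup B(x_{i-1},r_{i-1})\cup B(x_i,s),\qquad 0\le s\le r_i.
\]
This path has the required property.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $\epsilon$ and $\delta$ be as in Lemma~\ref{lem:small}, and let $U$ be open. Any $A,B\in\Cac(U)$ with $|A\sd B|<\delta$ are joined by a path of cost at most $\max\{P(A;U),P(B;U)\}+2\epsilon$.
\end{lemma}

\begin{proof}
We abbreviate $P=P(\cdot\,;U)$. Let $G$ minimize $P$ among the sets between $A\cap B$ and $A\cup B$. Such a set exists by compactness and lower semicontinuity. Apply Lemma~\ref{lem:small} to the set $Z$ of density points of $A\sd B$, and put
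\[
G_t=(A\cap H_t)\cup(G\setminus H_t),\qquad G_t'=(G\cap H_t)\cup(A\setminus H_t).
\]
We claim that
\[
P(G_t)+P(G_t')\le P(A)+P(G)+2\Ha(Z\cap\partial H_t).
\]
Away from the reduced boundary of $H_t$, the pairs $\{G_t,G'_t\}$ and $\{A,G\}$ contribute the same perimeter. At $\Ha$-almost every point of that boundary, let $a_\pm,g_\pm\in\{0,1\}$ be the one-sided traces of $1_A$ and $1_G$. The new jumps add up to $|a_+-g_-|+|g_+-a_-|$. This equals $|a_+-a_-|+|g_+-g_-|$ unless $a_+\ne g_+$ and $a_-\ne g_-$. In the latter case the point is a density point of $A\sd G\subset A\sd B$, and the sum is at most $2$. This proves the claim.

Since $G_t'$ lies between $A\cap B$ and $A\cup B$, we have $P(G'_t)\ge P(G)$. Therefore $G_t$ joins $G$ to $A$ with cost at most $P(A)+2\epsilon$. We join $G$ to $B$ in the same way.
\end{proof}

\begin{pro}\label{pro:Q}
For every $m\ge1$, we have $Q_m\le2\Pi_m(M)$.
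\end{pro}

\begin{proof}
It suffices to show the following: if $U$ is open and $2\omega_1(V)<c$ for all domains $V\subset U$, then $W(U)\le c$.

Exhaust $U$ by open sets $V_1\subset V_2\subset\cdots$ with smooth boundaries and with compact closures in $U$. Each $V_j$ has finitely many components. Sweeping them out one after another and using \eqref{eq:based}, we get $W(V_j)<c$.

Fix $\epsilon>0$, let $\delta$ be as in Lemma~\ref{lem:small}, and put $K=\{A\in\Cac(U):P(A;U)\le c\}$. For all large $j$, every $A\subset V_j$ with $P(A;V_j)\le c$ is at distance less than $\delta/3$ from $K$. Otherwise a subsequence of counterexamples would converge in $L^1_{\rm loc}(U)$, hence in $L^1(U)$, and its limit would lie in $K$ by lower semicontinuity. Fix such a $j$ with $|U\setminus V_j|<\delta/3$.

Take a path in $\Cac(V_j)$ from $\varnothing$ to $V_j$ of cost less than $c$, and sample it with steps smaller than $\delta/3$. Replace each sample by a nearby element of $K$, using $\varnothing$ and $U$ at the two ends. Consecutive elements are then at distance less than $\delta$. By Lemma~\ref{lem:interp}, $W(U)\le c+2\epsilon$.
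\end{proof}

For completeness, we also derive \eqref{eq:LS} in the present setting, following \cite{Guth,LMN}.

\begin{pro}\label{pro:LS}
For every $p\ge1$, we have $\Pi_p(M)\le\omega_p(M)$.
\end{pro}

\begin{proof}
Let $V_1,\dots,V_m$ be disjoint domains with $m\le p$, and let $\Phi:X\to\Cac(M)$ be a $p$-sweepout. Fix $\epsilon>0$ and the corresponding $\delta$. Give $X$ an invariant metric, and choose $\eta>0$ such that $|\Phi(x)\sd\Phi(y)|<\delta$ whenever $d(x,y)<\eta$. Consider the invariant sets
\[
X_i=\{x\in X:\ P(\Phi(x);V_i)\le\omega_1(V_i)-3\epsilon\}.
\]
Call two points of $X_i$ equivalent if they are joined by a finite chain in $X_i$ with steps less than $\eta$. No point $x$ is equivalent to $-x$, since Lemma~\ref{lem:interp} would then give a $1$-sweepout of $V_i$ of cost at most $\omega_1(V_i)-\epsilon$. So the involution permutes the classes freely, and distinct classes have disjoint $\eta/3$-neighborhoods. Consequently $w$ vanishes on an open neighborhood of $X_i/{\pm}$.

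Since $w^m\ne0$, the sets $X_1,\dots,X_m$ cannot cover $X$. At a point $x$ outside their union,
\[
P(\Phi(x);M)\ge\sum_iP(\Phi(x);V_i)\ge\sum_i\omega_1(V_i)-3p\epsilon.\qedhere
\]
\end{proof}

\subsection{From decompositions to sweepouts}

\begin{lemma}\label{lem:glue}
Suppose that $M$ is the disjoint union of a set $\Sigma$ with $\Ha(\Sigma)<\infty$ and of open sets $U_1,\dots,U_m$ with $W(U_j)<\tau$. Then $\omega_p(M)\le\Ha(\Sigma)+p\tau$ for every $p\ge1$.
\end{lemma}

\begin{proof}
Let $\Psi_j$ be a path from $\varnothing$ to $U_j$ of cost less than $\tau$, parametrized by $[\frac{j-1}m,\frac jm]$. On this interval put $\Psi(t)=U_1\cup\dots\cup U_{j-1}\cup\Psi_j(t)$. Then $\Psi$ is continuous on $[0,1]$, with $\Psi(0)=\varnothing$ and $\Psi(1)=M$ up to a null set.

Let $S^p$ be the unit sphere in the space of real polynomials of degree at most $p$. For $a\in S^p$, let $t_1,\dots,t_l$ be the points of $(0,1)$ at which $a$ changes sign. Define
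\[
\Phi(a)=\Psi(t_1)\sd\cdots\sd\Psi(t_l)
\]
if $a$ is negative just to the left of $1$, and let $\Phi(a)$ be the complement of this set otherwise. Clearly $\Phi(-a)=M\setminus\Phi(a)$.

We check that $\Phi$ is continuous. If $a'$ is close to $a$, then every sign change of $a'$ in $(0,1)$ is close to a root of $a$ in $[0,1]$. Near an interior root, the number of sign changes of $a'$ has the parity of the multiplicity of that root. So their total contribution is close to the contribution of the root. A sign change near $0$ contributes a set close to $\varnothing$. A sign change near $1$ contributes a set close to $M$, but it also reverses the sign of $a'$ just to the left of $1$, and these two effects cancel.

Inside $U_j$, only the points $t_i\in(\frac{j-1}m,\frac jm)$ contribute to the perimeter of $\Phi(a)$. Hence the perimeter measure of $\Phi(a)$ is at most the restriction of $\Ha$ to $\Sigma$ plus the relative perimeter measures of at most $p$ sets $\Psi_j(t_i)$. Thus $\Phi$ is a $p$-sweepout of cost at most $\Ha(\Sigma)+p\tau$.
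\end{proof}

\subsection{Splitting with respect to the packing number}\label{sec:split}

In this subsection and in Section~\ref{sec:surface}, we fix $p$ and a number
\begin{equation}\label{eq:tau}
\tau>Q_p/p.
\end{equation}
An open set $U$ is called \emph{heavy} if $W(U)\ge\tau$, and \emph{light} otherwise. Let $\nu(U)$ be the largest number of disjoint heavy open subsets of $U$. The following properties are immediate:
\begin{itemize}
\item $\nu(M)\le p-1$, by \eqref{eq:tau};
\item $\nu(U)=0$ if and only if $U$ is light;
\item if $U_1,\dots,U_l\subset U$ are disjoint open sets, then $\sum_i\nu(U_i)\le\nu(U)$.
\end{itemize}

The key point is that $\nu$ can be halved by a cut whose area is controlled by the \emph{first} width.

\begin{lemma}\label{lem:split}
Let $U$ be a heavy open set and let $\epsilon>0$. Then $U$ is a disjoint union $\Gamma\sqcup U'\sqcup U''\sqcup Z$, where $U',U'',Z$ are open, $Z$ is light, and
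\[
\Ha(\Gamma)\le2W(U)+\epsilon,\qquad\nu(U')\le\tfrac12\nu(U),\qquad\nu(U'')\le\tfrac12\nu(U).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small}, there is $\delta>0$ such that every open set of volume less than $\delta$ is light. Take a path from $\varnothing$ to $U$ of cost less than $W(U)+\epsilon/2$. Sample it to get sets $\varnothing=E_0,E_1,\dots,E_m=U$ with $|E_i\sd E_{i+1}|<\delta/3$.

For $0<i<m$, approximate $1_{E_i}$ in $L^1(U)$ by a function $f_i\in C^\infty(U)$ with $\int_U|\nabla f_i|<W(U)+\epsilon/2$. The coarea formula and Sard's theorem then provide a regular value $s_i$ such that the sets
\[
A_i=\{f_i>s_i\},\qquad\Gamma_i=\{f_i=s_i\},\qquad B_i=\{f_i<s_i\}
\]
satisfy $\Ha(\Gamma_i)\le W(U)+\epsilon/2$ and $|A_i\sd E_i|<\delta/3$, provided that the approximation is close enough. At the two ends we put $(A_0,\Gamma_0,B_0)=(\varnothing,\varnothing,U)$ and $(A_m,\Gamma_m,B_m)=(U,\varnothing,\varnothing)$.

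Let $i$ be the largest index with $\nu(A_i)\le\nu(U)/2$. Since $\nu(U)\ge1$, we have $i<m$. Then $\nu(A_{i+1})>\nu(U)/2$, and so $\nu(B_{i+1})<\nu(U)/2$. Take
\[
U'=A_i,\qquad U''=B_i\cap B_{i+1},\qquad Z=B_i\cap A_{i+1},\qquad\Gamma=\Gamma_i\cup(B_i\cap\Gamma_{i+1}).
\]
Since $|Z|\le|A_{i+1}\setminus A_i|<\delta$, the set $Z$ is light.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{pro:LS}. For the upper bound, let $J=\lceil\log_2p\rceil$ and $\epsilon>0$. We start from the single piece $M$. In each of the rounds $j=0,\dots,J-1$, we apply Lemma~\ref{lem:split} to all the heavy pieces.

By induction, at the beginning of round $j$ there are at most $2^j$ heavy pieces, and each of them has $\nu\le(p-1)/2^j$. These pieces are disjoint, so their widths $W$ add up to at most $Q_{2^j}$. Hence the cuts made in round $j$ have total area at most $2Q_{2^j}+2^j\epsilon$.

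After $J$ rounds every piece has $\nu<1$, and is therefore light. Lemma~\ref{lem:glue} gives
\[
\omega_p(M)\le p\tau+2\sum_{j=0}^{J-1}Q_{2^j}+2^J\epsilon.
\]
Let $\epsilon\to0$ and $\tau\to Q_p/p$, and apply Proposition~\ref{pro:Q}. The last assertion of the theorem follows because $\Pi_m$ is nondecreasing in $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
By concavity, $\Pi_m(M)\le\mu(M)^\alpha m^{1-\alpha}$ for all $m$. It remains to insert this in Theorem~\ref{thm:main} and to use $\sum_{2^j<p}2^{j(1-\alpha)}\le p^{1-\alpha}/(1-2^{\alpha-1})$.
\end{proof}

\section{Refined inequalities on surfaces}\label{sec:surface}

In this section $M$ is an orientable surface of genus $\gamma$, and $c,C,C_1$ denote positive absolute constants. We keep the notation of Section~\ref{sec:split}. We shall use three known results.

\begin{Claim}[\cite{DZM,BDG}]\label{cl:tri}
There is an absolute constant $\Lambda$ such that every closed Riemannian surface has, for all sufficiently small $h>0$, a geodesic triangulation with side lengths in $[h/\Lambda,\Lambda h]$ and with all angles at least $1/\Lambda$. One may take the Delaunay triangulation of a suitable $h$-net.
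\end{Claim}

\begin{Claim}[\cite{RST}]\label{cl:grid}
A planar graph with no $t\times t$ grid minor has a tree decomposition whose bags have at most $6t$ vertices.
\end{Claim}

\begin{Claim}[\cite{BHKY}]\label{cl:genus}
The orientable genus of a graph is the sum of the genera of its components.
\end{Claim}

\subsection{Widths and hitting sets}

Fix a triangulation as in Claim~\ref{cl:tri}, and let $G$ be its dual graph. Thus $G$ is a connected cubic graph embedded in $M$, whose vertices are the triangles. For a set $S$ of triangles, let $G[S]$ be the induced subgraph. Let $U_S$ be the open set formed by the open triangles of $S$ and by the open edges shared by two triangles of $S$. We call $S$ connected if $G[S]$ is connected.

For small $h$, each triangle and each union of two adjacent triangles is uniformly bi-Lipschitz to its equilateral model of size $h$. Hence each triangle has $W\le Ch$. Moreover, if $U$ is a triangle or such a union, then
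\begin{equation}\label{eq:iso}
P(A;U)\ge\frac ch\min\{|A\cap U|,|U\setminus A|\}.
\end{equation}
We take $h\le\tau$ so small that every triangle is light.

The next lemma is a continuous version of the bramble argument of \cite{ST}.

\begin{lemma}\label{lem:hit}
Let $\mathcal B$ be a nonempty family of connected subsets of $S$, any two of which intersect. Then some set of at most $C_1W(U_S)/h$ triangles of $S$ meets every member of $\mathcal B$. Here $C_1\ge1$ is an absolute constant.
\end{lemma}

\begin{proof}
By \eqref{eq:iso}, $W(U_S)>0$. Take a path $A_t$ from $\varnothing$ to $U_S$ of cost at most $2W(U_S)$. For $\sigma\in S$, let $a_t(\sigma)=|A_t\cap\sigma|/|\sigma|$. Let $B_t$ consist of the triangles $\sigma\in S$ such that
\begin{itemize}
\item either $\frac13<a_t(\sigma)<\frac23$,
\item or $a_t(\sigma)\ge\frac23$ and $a_t(\sigma')\le\frac13$ for some neighbor $\sigma'\in S$.
\end{itemize}
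By \eqref{eq:iso}, each $\sigma\in B_t$ accounts for perimeter at least $ch$ in $U_{\{\sigma\}}$ or in $U_{\{\sigma,\sigma'\}}$. These open sets have bounded overlap, so $\#B_t\le C_1W(U_S)/h$.

Suppose that every $B_t$ misses some member of $\mathcal B$. By connectedness, on that member we have either $a_t\ge\frac23$ everywhere or $a_t\le\frac13$ everywhere. Let $I_+$ be the set of times at which $a_t\ge\frac23$ on some member of $\mathcal B$, and let $I_-$ be the set of times at which $a_t\le\frac13$ on some member. These two sets are closed and they cover the parameter interval. They are disjoint, because the members of $\mathcal B$ pairwise intersect. The initial time lies in $I_-$ and the final time lies in $I_+$, which is a contradiction.
\end{proof}

\begin{cor}\label{cor:grid}
If $G[S]$ has an $r\times r$ grid minor, then $W(U_S)\ge rh/C_1$.
\end{cor}

\begin{proof}
For each row and each column of the grid, take the union of the branch sets along that row and that column. These sets are connected and pairwise intersect. A set of fewer than $r$ triangles misses some row and some column, so it does not meet them all. Now apply Lemma~\ref{lem:hit}.
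\end{proof}

\subsection{Removing the genus and the grids}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
In view of Theorem~\ref{thm:main}, it suffices to prove $\omega_p\le C\log(\gamma+2)\Pi_p$.

We shall delete triangles in two stages. At any moment, a \emph{piece} is the vertex set of a component of the graph induced by the remaining triangles. A piece $S$ is called heavy if $U_S$ is heavy. There are always fewer than $p$ heavy pieces.

\begin{Claim}\label{cl:stage1}
By deleting at most $C_1\lceil\log_2(\gamma+1)\rceil\,p\tau/h$ triangles, we can make $G[S]$ planar for every heavy piece $S$.
\end{Claim}

Let $\gamma(S)$ be the genus of the graph $G[S]$. Suppose that $S$ is a heavy piece with $\gamma(S)\ge1$. By Claim~\ref{cl:genus}, the connected sets $S'\subset S$ with $\gamma(S')>\gamma(S)/2$ pairwise intersect. By Lemma~\ref{lem:hit}, deleting at most $C_1W(U_S)/h$ triangles splits $S$ into pieces of genus at most $\gamma(S)/2$.

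Do this for all the heavy nonplanar pieces at once. Their widths add up to at most $Q_p<p\tau$, so one round deletes at most $C_1p\tau/h$ triangles. Subsets of light pieces are light. Hence after $\lceil\log_2(\gamma+1)\rceil$ rounds every heavy piece has genus zero. This proves Claim~\ref{cl:stage1}.

\begin{Claim}\label{cl:stage2}
By deleting at most $Cp\tau/h$ further triangles, we can make every piece light.
\end{Claim}

Let $S$ be a heavy piece, which is now planar, and put
\[
\nu=\nu(U_S),\qquad r=\lceil C_1\tau/h\rceil\le2C_1\tau/h,\qquad m=\lfloor\sqrt\nu\rfloor+1\le2\sqrt\nu.
\]
An $mr\times mr$ grid contains $m^2>\nu$ disjoint $r\times r$ grids. By Corollary~\ref{cor:grid}, $G[S]$ therefore has no $mr\times mr$ grid minor. By Claim~\ref{cl:grid}, it has a tree decomposition with bags of size at most $24C_1\sqrt\nu\,\tau/h$.

The connected sets $S'\subset S$ with $\nu(U_{S'})>\nu/2$ pairwise intersect. For each of them, the bags which meet it form a subtree. By the Helly property of subtrees, one bag meets all these sets. We delete this bag. Every resulting piece $S''$ then has $\nu(U_{S''})\le\nu/2$. We repeat this step until no heavy piece remains.

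Consider the pieces treated in this stage whose packing number lies in $[2^j,2^{j+1})$. None of them is a descendant of another, so they are pairwise disjoint. Hence there are at most $p/2^j$ of them. The total number of deleted triangles is thus at most
\[
\sum_{j\ge0}\frac p{2^j}\cdot24C_1\,2^{(j+1)/2}\,\frac\tau h\le\frac{Cp\tau}h.
\]
This proves Claim~\ref{cl:stage2}.

Finally, let $\Sigma$ consist of the vertices of the triangulation and the edges of all the deleted triangles. Then $\Ha(\Sigma)\le C\log(\gamma+2)\,p\tau$. The complement of $\Sigma$ is the disjoint union of the open deleted triangles and the sets $U_S$ of the final pieces, all of which are light. By Lemma~\ref{lem:glue}, $\omega_p(M)\le C\log(\gamma+2)\,p\tau$. Letting $\tau\to Q_p/p$ and using Proposition~\ref{pro:Q}, we obtain the theorem.
\end{proof}

\section{Manifolds with a logarithmic gap}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}, and constants may depend on $n$. Since $\omega_p\ge\Pi_p$, we may assume that $p$ is large. Let $L$ be the largest multiple of $10$ with $2^{0.47L}\le p$, and put
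\[
b=\sum_{i\le L/10}\binom Li.
\]
The binary entropy of $1/10$ is less than $0.47$, so
\begin{equation}\label{eq:b}
b\le2^{0.47L}\le p<26\cdot2^{0.47L}.
\end{equation}
We shall construct a metric with $\omega_p\ge cL2^L$ and $\Pi_p\le89\cdot2^L$.

\subsection{A thickened hypercube}

For $0\le\theta\le\frac15$ and $1\le j\le L$, define the \emph{room} and the pairwise disjoint \emph{windows}
\[
R^\theta=(-\theta,2L+\theta)^n,\qquad
D_j^\theta=\big(2j-\tfrac32-\theta,\,2j-\tfrac12+\theta\big)\times\big(\tfrac12-\theta,\,\tfrac32+\theta\big)^{n-2}.
\]
A \emph{cell} is a room with $L$ chimneys:
\[
K^\theta=R^\theta\cup\bigcup_{j=1}^L\big(D_j^\theta\times[2L,2L+1)\big)\subset\R^n.
\]
Take one copy $K_v^\theta$ for each vertex $v$ of the hypercube $\{0,1\}^L$. If $e=\{v,v'\}$ is an edge in direction $j$, glue $K_v^\theta$ to $K_{v'}^\theta$ by reflection along $D_j^\theta\times\{2L+1\}$. This gives a flat open manifold $\Omega^\theta$. We omit the superscript when $\theta=0$, and we write $D_e\subset\Omega$ for the gluing window of the edge $e$. It has area $1$.

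The manifold $\Omega^{1/5}$ is orientable, because the hypercube is bipartite. In it, the compact set $\overline{\Omega^{1/10}}$ has a neighborhood which is a handlebody with $2^L$ zero-handles and $L2^{L-1}$ one-handles. If $n\ge3$, this handlebody embeds in $\R^n$, and hence in $M$. If $n=2$, its genus is at most $L2^{L-1}\le p^3$, so it again embeds in $M$.

Fix an embedding, and a metric $g$ on $M$ which agrees with the flat metric near $\overline{\Omega^{1/10}}$. Choose a smooth function $\psi\ge0$ on $M$ which vanishes exactly on $\overline\Omega$. We shall use the metric
\[
g_s=e^{-s\psi}g\qquad\text{with $s$ large.}
\]

\subsection{The lower bound for the width}

\begin{pro}\label{pro:lower}
For every $s\ge0$, we have $\omega_p(M,g_s)\ge cL2^L$.
\end{pro}

\begin{proof}
For $A\in\Cac(M)$, put $\chi=1_A-1_{M\setminus A}$. Let $u(v)\in[-1,1]$ be the mean of $\chi$ over the room $R_v$ of the cell $K_v$.

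\begin{Claim}\label{cl:discrete}
We have
\[
\sum_{\{v,v'\}\text{ edge}}|u(v)-u(v')|+L\sum_v\big(1-u(v)^2\big)\le C\,P(A;\Omega).
\]
\end{Claim}

The $L^1$-Poincar\'e inequality on the cube $R_v$ gives
\begin{equation}\label{eq:poinc}
(2L)^n\big(1-u(v)^2\big)=\int_{R_v}|\chi-u(v)|\le CL\,P(A;R_v).
\end{equation}
Since $n\ge2$, this bounds the second sum.

Let $u_j(v)$ be the mean of $\chi$ over the column $D_j\times(0,2L)\subset R_v$. These columns are disjoint and have volume $2L$. By \eqref{eq:poinc},
\[
\sum_{j=1}^L|u_j(v)-u(v)|\le C\,P(A;R_v).
\]
If $e=\{v,v'\}$ has direction $j$, then the two columns and the two chimneys over $D_j$ form a straight tube $T_e$ with cross-section of area $1$. Along this tube, the cross-sectional mean of $\chi$ has total variation at most $2P(A;T_e)$. Hence $|u_j(v)-u_j(v')|\le2P(A;T_e)$. The tubes are disjoint, so Claim~\ref{cl:discrete} follows from the triangle inequality.

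Now let $\Phi:X\to\Cac(M)$ be a $p$-sweepout. Associate with $x\in X$ the $b$ Fourier--Walsh coefficients of degree at most $L/10$ of the function $u$ defined by $\Phi(x)$. This is a continuous odd map $X\to\R^b$. It has a zero, for otherwise $X$ would map equivariantly to $S^{b-1}$ and $w^b$ would vanish, whereas $b\le p$.

Let $A$ be the set $\Phi(x)$ at such a zero. A Walsh function of degree $i$ is an eigenfunction of the Laplacian of the hypercube with eigenvalue $2i$. Therefore
\[
\frac L5\sum_vu(v)^2\le\sum_{\{v,v'\}}\big(u(v)-u(v')\big)^2\le2\sum_{\{v,v'\}}|u(v)-u(v')|.
\]
Together with Claim~\ref{cl:discrete}, this yields $L2^L\le C\,P(A;\Omega)$. Since $g_s$ is the flat metric on $\Omega$, the proposition follows.
\end{proof}

\subsection{The upper bound for the packing width}

\begin{pro}\label{pro:upper}
If $L$ is large and $s$ is large in terms of $L$ and the choices above, then $\Pi_p(M,g_s)\le89\cdot2^L$.
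\end{pro}

\begin{proof}
Let $\Gamma$ be the union of the boundaries of the enlarged cells $K_v^{1/10}$, and let $O=M\setminus\overline{\Omega^{1/10}}$. The set $\Gamma$ has finite area, and $\Gamma\cap\overline\Omega=\bigcup_e\overline{D_e}$. By dominated convergence, the $g_s$-area of $\Gamma\setminus\overline\Omega$ is at most $1$ for large $s$. Since $\psi$ is bounded below by a positive constant on $O$, we also have $W(O)<1$ in the metric $g_s$ for large $s$. Fix such an $s$.

Let $U\subset M$ be open, and put
\[
\mu_e=\Ha(D_e\cap U)\in[0,1],\qquad m(U)=\sum_e\mu_e.
\]
Order the vertices of the hypercube as $v_1,v_2,\dots$, according to Lemma~\ref{lem:cube} for these weights. We sweep out $M$ by filling first $O$, and then the cells $K^{1/10}_{v_1},K^{1/10}_{v_2},\dots$ in turn. Each cell is filled by the sets $\{x_n<t\}$.

While the $i$-th cell is being filled, the essential boundary lies, up to a null set, in the union of:
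\begin{itemize}
\item the set $\Gamma\setminus\overline\Omega$;
\item one horizontal slice of that cell, of area at most $(2L+1)^{n-1}$;
\item the $L$ windows of that cell;
\item the windows $D_e$ of the edges leaving $\{v_1,\dots,v_{i-1}\}$.
\end{itemize}
Restricting this path to $U$, we obtain
\[
\omega_1(U)\le W(U)\le\frac{176}L\,m(U)+100Lb+L+(2L+1)^{n-1}+2.
\]
For disjoint open sets, the numbers $m(U)$ add up to at most the number of edges, which is $L2^{L-1}$. Hence
\[
\Pi_p(M,g_s)\le88\cdot2^L+p\big(100Lb+L+(2L+1)^{n-1}+2\big).
\]
By \eqref{eq:b}, the second term is $O(L\,2^{0.94L})$, which is at most $2^L$ for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Propositions~\ref{pro:lower} and~\ref{pro:upper}, $\omega_p/\Pi_p\ge cL/89$ for the metric $g_s$. By \eqref{eq:b}, $L$ is comparable to $\log(p+1)$.
\end{proof}

\section{Open problems}\label{sec:open}

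The examples of Section~\ref{sec:sharp} have no curvature control. This suggests the following question.

\begin{open}
Among manifolds of nonnegative Ricci curvature, of arbitrary dimension, what is the order of growth of $\sup\omega_p/\Pi_p$ as a function of $p$?
\end{open}

On surfaces, our examples have genus polynomial in $p$. We have not determined the optimal loss when $p$ is much larger than the genus.

\begin{open}
Is there an absolute constant $C$ such that $\omega_p\le C\,\Pi_p$ on every orientable surface of genus $\gamma\le p$?
\end{open}

The inequality \eqref{eq:LS} also holds for cycles of higher codimension \cite{Guth,LMN}. However, Lemma~\ref{lem:split} uses the fact that hypersurfaces separate.

\begin{open}
Does Theorem~\ref{thm:main} have an analogue in higher codimension, with a loss which is polylogarithmic in $p$?
\end{open}

\appendix
\section{Appendix}

Let $L$ be a positive multiple of $10$, and let $b=\sum_{i\le L/10}\binom Li$. Suppose that the edges of $\{0,1\}^L$ carry weights $\mu_e\in[0,1]$. For a set $S$ of vertices, let $m(S)$ be the total weight of the edges with both ends in $S$.

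\begin{lemma}\label{lem:cube}
Every $S\subset\{0,1\}^L$ has a linear order in which, for each initial segment, the edges joining that segment to the rest of $S$ have total weight at most
\[
\frac{176}L\,m(S)+100Lb.
\]
\end{lemma}

\begin{proof}
We use induction on $\#S$, and we write $m=m(S)$. If $m<100Lb$, any order works. So assume that $m\ge100Lb$.

Choose $44$ coordinates independently and uniformly at random, and split $S$ into classes $S_\pi$ according to the values of these coordinates. Let $Y$ be the total weight of the edges between different classes, and let $Z=\sum_\pi m(S_\pi)^2$. An edge joins different classes only if its direction has been chosen, so $\mathbb EY\le44m/L$.

To estimate $Z$, assign to each edge $e$ one of its endpoints $v(e)$. For a given $e$, at most $Lb$ edges $e'$ have $v(e')$ within Hamming distance $L/10$ of $v(e)$. For any other edge $e'$, the points $v(e)$ and $v(e')$ agree on the chosen coordinates with probability at most $0.9^{44}<0.01$. Therefore
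\[
\mathbb EZ\le0.01\,m^2+Lb\,m\le0.02\,m^2.
\]
By Markov's inequality, the events $Y>88m/L$ and $Z>m^2/4$ have probabilities at most $0.5$ and $0.08$. Fix a choice of coordinates for which neither occurs. Then $m(S_\pi)\le m/2$ for every $\pi$, and in particular every class is a proper subset of $S$.

Order each class by the induction hypothesis, and list the classes one after another. An initial segment splits at most one class. So the weight of the edges leaving it is at most
\[
\frac{88}L\,m+\frac{176}L\cdot\frac m2+100Lb=\frac{176}L\,m+100Lb.\qedhere
\]
\end{proof}

\end{document}
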